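\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\vol}{vol}

\title{Every finite set of slopes is non-characterizing for some knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A slope $r$ is non-characterizing for a knot in $S^3$ if some other knot has the same oriented $r$-surgery. Conjecturally, each knot has only finitely many non-integer slopes of this kind. We prove the converse: given any finite set of slopes, there is a hyperbolic knot for which these slopes and all the integers are non-characterizing. We also show that, for every slope $r$, arbitrarily many hyperbolic knots can have the same $r$-surgery.
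\end{abstract}

\maketitle

\section{introduction}

Let $K$ be a knot in $S^3$ and let $r\in\Q$. Write $S^3_r(K)$ for the oriented manifold given by $r$-surgery on $K$. The slope $r$ is \emph{characterizing} for $K$ if $S^3_r(K')\cong S^3_r(K)$ forces $K'$ to be isotopic to $K$, and is \emph{non-characterizing} otherwise.

All slopes are characterizing for the unknot \cite{KMOS}. At the other extreme, Baker and Motegi \cite{BM} showed that no integer is characterizing for the knot $8_6$. Non-integer slopes are expected to behave differently.

\begin{conj}[see \cite{McC23}]
\label{conj}
Every knot in $S^3$ has only finitely many non-integer non-characterizing slopes.
\end{conj}

Lackenby \cite{Lac} proved that every knot has infinitely many characterizing slopes. Sorya \cite{Sor} proved that $p/q$ is characterizing for a given knot once $\abs{q}$ is large. McCoy obtained the following theorem, first for hyperbolic knots and then in general.

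\begin{theorem}[\cite{McC19}, \cite{McC23}]
\label{mccoy}
Every knot in $S^3$ has only finitely many non-characterizing slopes $p/q$ with $\abs{q}\ge 3$.
\end{theorem}

In this article, we ask whether finiteness is the only restriction.

\begin{question}
\label{question}
For which sets $R\subset\Q$ is there one knot for which every slope in $R$ is non-characterizing?
\end{question}

When $R$ is a single slope, the assertion that such a knot exists is a conjecture of Gordon from 1978 \cite{Gor}. Lickorish \cite{Lic} treated $\pm1$, and his construction extends to $\pm 1/q$ (see \cite{Bra}, \cite{Wak}). Brakes \cite{Bra} and Kawauchi \cite{Kaw96} treated slopes $p/q$ with $p\equiv 1\pmod q$. For integer slopes, there are even infinite families of knots with a common surgery \cite{Oso}, \cite{AJLO}, and Kegel and Piccirillo \cite{KP} found pairs of knots with four common surgeries. Gordon's conjecture was finally proved by Hayden, Piccirillo and Wakelin \cite{HPW}, who gave, for each $r$, a pair of knots with the same $r$-surgery. Our main result handles any finite number of slopes together with all the integers, and replaces pairs by families of any finite size.

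\begin{theorem}
\label{main}
Let $S\subset\Q$ be a finite set and let $n\ge 2$.
\begin{enumerate}
\item There is a satellite knot $K$ such that, for every $r\in S\cup\Z$, the manifold $S^3_r(K)$ is the $r$-surgery on at least $n$ distinct knots.
\item There is a hyperbolic knot $K$ for which every $r\in S\cup\Z$ is non-characterizing. Moreover, for every $r\in S$ and for all but finitely many $r\in\Z$, the manifold $S^3_r(K)$ is hyperbolic and is the $r$-surgery on at least $n$ distinct hyperbolic knots.
\end{enumerate}
\end{theorem}

Combining this with Theorem \ref{mccoy} gives the following answer to Question \ref{question}.

\begin{cor}
\label{iff}
Suppose $R\subset\Q$ contains only finitely many slopes with denominator $2$. Then the following are equivalent:
\begin{enumerate}
\item every slope in $R$ is non-characterizing for some one knot;
\item every slope in $R$ is non-characterizing for some one hyperbolic knot;
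\item $R\setminus\Z$ is finite.
\end{enumerate}
\end{cor}

The hypothesis on denominator $2$ is used only to deduce (3) from (1), and removing it is exactly Conjecture \ref{conj}. We do not address that conjecture. Nor do we claim that the slopes outside $S\cup\Z$ are characterizing for our knots.

Taking $S=\{r\}$ gives a stronger form of Gordon's conjecture.

\begin{cor}
\label{fibers}
For every $r\in\Q$, the function $K\mapsto S^3_r(K)$ has arbitrarily large fibers, even when restricted to hyperbolic knots.
\end{cor}

For $r=p/q$ with $\abs{q}>22$, Cooper and Lackenby \cite{CL} proved that all fibers are finite. So Corollary \ref{fibers} is best possible for these slopes.

Theorem \ref{main} cannot be obtained by taking connected sums of known examples, since every non-integer slope is characterizing for a composite knot \cite{Sor}. Our proof is based on the cancellation argument that Tao \cite{Tao} used to exclude cosmetic surgeries on cable knots. If two manifolds have the same JSJ-pieces except for one, then a homeomorphism between them forces the remaining pieces to agree, however it permutes the common ones. We apply this argument to JSJ-pieces and also to short geodesics.

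The proof has three steps. We first place curves $\kappa_i$ in the exterior of the unknot, each of which becomes a copy of the dual knot after a prescribed surgery. We then replace the exterior of these curves by a hyperbolic manifold, in such a way that all the relevant $S^3$-fillings survive and all the other relevant slopes become long. This gives many knots with the same surgery. Finally, the exteriors of any two of these knots differ by a single JSJ-piece or a single short geodesic, so cancellation distinguishes them.

Several ingredients come from earlier work. Dual knots were used to produce common surgeries in \cite{BM} and \cite{HPW}. The passage to a hyperbolic manifold relies on Kawauchi's imitations \cite{Kaw89} (cf.\ \cite{Kaw96}). Recognizing filling cores as short geodesics is a standard technique; see \cite{BHW}, \cite{Lac}, and \cite{Ren}.

\section{JSJ-pieces and short geodesics}

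\begin{notation*}
All $3$-manifolds are compact, connected and oriented, and their boundaries are unions of tori. We write $M\cong M'$ for an orientation-preserving homeomorphism. The word \emph{homeomorphic} allows either orientation. A manifold is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. The exterior of a link $L\subset S^3$ is $E(L)$, and $N(L)$ is a tubular neighborhood of $L$.

The filling of $M$ along slopes $\alpha,\beta,\dots$ on distinct boundary tori is $M(\alpha,\beta,\dots)$. Tori that are not mentioned are left unfilled. The distance between two slopes is $\Delta(\alpha,\beta)$. If $X$ is hyperbolic, the \emph{normalized length} $\ell(\alpha)$ of a slope $\alpha$ is its length on a cusp cross-section of area one. Only finitely many slopes on $\partial X$ have normalized length below a given bound.
\end{notation*}

An irreducible manifold with incompressible boundary can be cut along a minimal family of incompressible tori into pieces that are atoroidal or Seifert fibered, and this family is unique up to isotopy \cite{JS}, \cite{Joh}. Thus the list of \emph{JSJ-pieces}, counted with multiplicity, is a homeomorphism invariant. We need the following case of Tao's lemma.

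\begin{lemma}[cf.\ \cite{Tao}]
\label{cancel_jsj}
Let $P$ be the exterior of a non-trivial knot in $S^3$. Let $F$ and $F'$ be hyperbolic manifolds, and glue $\partial P$ to a boundary torus of each. If $F$ and $F'$ are not homeomorphic, then neither are $P\cup F$ and $P\cup F'$.
\end{lemma}

\begin{proof}
The gluing tori are incompressible. They belong to the JSJ-families because $F$ and $F'$ are hyperbolic. So the two lists of JSJ-pieces are obtained from that of $P$ by adding $F$ and $F'$ respectively. The homeomorphism type of $F$ occurs once more in the first list than in the second.
\end{proof}

We next recall the hyperbolic Dehn surgery theorem.

\begin{theorem}[\cite{Thu}, \cite{NZ}]
\label{thurston}
Let $X$ be a hyperbolic manifold with non-empty boundary. There exist $\varepsilon>0$ and a finite set $\mathcal{E}$ of slopes on $\partial X$ with the following property. If some boundary tori of $X$ are filled along slopes outside $\mathcal{E}$, then the result is hyperbolic, and the cores of the filling solid tori are precisely its primitive closed geodesics of length less than $\varepsilon$. The volume tends to $\vol(X)$ as the normalized lengths of all the filling slopes tend to infinity.

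Also, for any slope $\alpha$ and all large $k$, the orbifold with underlying space $X(\alpha)$ and with cone angle $2\pi/k$ along the core is hyperbolic, with volume less than $\vol(X)$.
\end{theorem}

For each $X$ we fix such a set $\mathcal{E}$, and call the slopes outside it \emph{long}. The next lemma is the counterpart of Lemma \ref{cancel_jsj} for short geodesics.

\begin{lemma}
\label{cancel_geodesic}
Let $s_1,\dots,s_k$ be long slopes on distinct boundary tori of a hyperbolic manifold $X$. Let $M_i$ be the filling of $X$ along all of these slopes except $s_i$. If $\ell(s_i)\ne\ell(s_j)$, then $M_i$ and $M_j$ are not homeomorphic.
\end{lemma}

\begin{proof}
If they were homeomorphic, they would be isometric by Mostow--Prasad rigidity. An isometry matches the primitive closed geodesics of length less than $\varepsilon$, and their meridians. By Theorem \ref{thurston}, removing these geodesics gives a homeomorphism $X\to X$ taking $\{s_h : h\ne i\}$ onto $\{s_h : h\ne j\}$. By rigidity again, this homeomorphism is homotopic to an isometry, so it preserves normalized lengths. The lists $(\ell(s_h))_{h\neq i}$ and $(\ell(s_h))_{h\neq j}$ therefore agree up to order. Cancelling their common entries leaves $\ell(s_j)=\ell(s_i)$.
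\end{proof}

For the slopes that are not long, we use a well-known volume estimate.

\begin{lemma}
\label{volume}
Let $X$ be a hyperbolic manifold with non-empty boundary. There is a number $V_X<\vol(X)$ such that every hyperbolic filling of $X$ that uses a slope in $\mathcal{E}$ has volume at most $V_X$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the relative simplicial volume, scaled to agree with the volume on hyperbolic manifolds. Fix $\alpha\in\mathcal{E}$. By Theorem \ref{thurston}, there is a hyperbolic orbifold $O$ with underlying space $X(\alpha)$ and $\vol(O)<\vol(X)$. By Selberg's lemma, $O$ has a manifold cover $\widetilde O$ of some finite degree $d$. The induced map $\widetilde O\to X(\alpha)$ has degree $d$, so
\[
d\,\|X(\alpha)\|\le\|\widetilde O\|=d\vol(O)<d\vol(X).
\]
Further filling does not increase the simplicial volume \cite[Section 6.5]{Thu}. As $\mathcal{E}$ is finite, we can take $V_X$ to be the largest of the numbers $\|X(\alpha)\|$, or $0$ if $\mathcal{E}$ is empty.
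\end{proof}

\section{Imitations and Dehn surgeries on the unknot}

In this section, we construct knots with common surgeries. We use the following case of Kawauchi's theorem on almost identical imitations.

\begin{theorem}[\cite{Kaw89}]
\label{imitation}
Let $L=L_1\cup\dots\cup L_k$ be an oriented link in $S^3$. There is a hyperbolic oriented link $L^*=L_1^*\cup\dots\cup L_k^*$ in $S^3$ such that, for each $j$, the links $L^*\setminus L_j^*$ and $L\setminus L_j$ are isotopic as ordered oriented links.
\end{theorem}

This theorem says nothing about the lengths of particular slopes on $E(L^*)$. We gain control of them by adding a meridian to each component before taking the imitation.

\begin{prop}
\label{engine}
Let $X_0$ be a manifold with boundary tori $T_j$, $j\in J$, where $\abs{J}\ge2$. Mark a slope $\mu_j$ on each $T_j$, and let $B$ be a finite set of unmarked slopes on $\partial X_0$. Then there are a hyperbolic manifold $X$, a filling $X^\sharp$ of $X$ along long slopes, and an orientation-preserving identification $\partial X^\sharp=\partial X_0$ with the following properties.
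\begin{enumerate}
\item For each $j$, there is a homeomorphism $X^\sharp(\mu_j)\cong X_0(\mu_j)$ that respects the identification of the remaining boundary tori.
\item The maps $H_1(\partial X_0)\to H_1(X_0)$ and $H_1(\partial X^\sharp)\to H_1(X^\sharp)$ have the same kernel.
\item Regarded as slopes on $\partial X$, the members of $B$ are long, and those on different tori have different normalized lengths.
\item Every filling of $X^\sharp$ along slopes in $B$ has volume greater than $V_X$.
\end{enumerate}
\end{prop}

\begin{proof}
Fill each $T_j$ along $\mu_j$. By the Lickorish--Wallace theorem, the resulting closed manifold is the surgery on a link $\bigcup_{k\in A}L_k\subset S^3$ with integer coefficients $a_k$. Isotope the cores of our filling solid tori away from the surgery solid tori. They become further components $L_j$, $j\in J$, of a link $L\subset S^3$. Thus $X_0$ is obtained from $E(L)$ by filling the components indexed by $A$, and $\mu_j$ is the meridian of $L_j$. Orient $L$. We describe slopes on $T_j$ by their coefficients on $L_j$, so that $\mu_j=\infty$.

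For each $k\in J\cup A$, add a small oriented meridian circle $t_k$ of $L_k$, and call the enlarged link $\widehat L$. Apply Theorem \ref{imitation} to $\widehat L$, obtaining $L^*$, and put $X=E(L^*)$.

Choose a positive integer $N_k$ for each $k\in J\cup A$. Give $t_k$ the coefficient $1/N_k$. For $k\in A$, give $L_k$ the coefficient $a_k+N_k$. Leave $L_j$ unfilled for $j\in J$. These coefficients define a filling $\widehat X$ of $E(\widehat L)$ and a filling $X^\sharp$ of $X$.

A Rolfsen twist along $t_k$ deletes $t_k$ and subtracts $N_k$ from the coefficients on $L_k$. It leaves the rest of the diagram unchanged. Hence $\widehat X\cong X_0$. Identify $\partial\widehat X$ with $\partial X^\sharp$ by matching oriented meridians and longitudes. This gives an identification $\partial X_0=\partial X^\sharp$, under which the slope $x$ on $T_j$ becomes the slope $x+N_j$ on the corresponding torus of $X$. The slope $\infty$ is unchanged.

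Filling $T_j$ along $\mu_j$ deletes the $j$-th component. After this deletion, $L^*$ and $\widehat L$ are isotopic as ordered oriented links, which proves (1).

The link $\widehat L$ has at least four components, so any two of them survive the deletion of some third one. Hence $L^*$ and $\widehat L$ have the same linking numbers. The first homology of a filling, together with the map from its boundary, is determined by the linking numbers and the coefficients. This proves (2).

The manifold $X$ does not depend on the numbers $N_k$. For each fixed $x\in\Q$, the normalized lengths of $x+N_k$ on $L_k^*$ and of $1/N_k$ on $t_k^*$ tend to infinity with $N_k$. No slope in $B$ is $\infty$. So, once all the $N_k$ are large, the slopes defining $X^\sharp$ and the slopes in $B$ are long, and (4) holds by Theorem \ref{thurston}. Finally, order $J$ and choose the $N_j$ one at a time, so that the slopes of $B$ on $T_j$ are longer than those on all earlier tori. This gives (3).
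\end{proof}

We call $X^\sharp$ a \emph{replacement} of $X_0$ \emph{adapted to} $B$. Lengths and longness of slopes on $\partial X^\sharp$ always refer to $X$.

We now describe the manifolds to be replaced. Let $U$ be the unknot and put $T_0=\partial E(U)$. Let $C$ be a collar of $T_0$ in $E(U)$. Slopes on all the level tori of $C$ are identified with $\Q\cup\{\infty\}$ by the meridian and longitude of $U$.

Let $I$ be a finite set, and let each $i\in I$ be given a set $R_i$ that is either a single rational number or $\Z$. Choose a slope $\beta_i$ with $\Delta(\beta_i,r)=1$ for all $r\in R_i$. If $R_i=\Z$, this slope is $\infty$. Let $\kappa_i$ be a simple closed curve of slope $\beta_i$ on a level torus in the interior of $C$, using different levels for different $i$. Put $T_i=\partial N(\kappa_i)$, and let $m_i$ be the meridian of $\kappa_i$.

\begin{lemma}
\label{model}
There is a slope $\sigma_i\ne m_i$ on $T_i$ with the following properties.
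\begin{enumerate}
\item For each $r\in R_i$, filling $C\setminus N(\kappa_i)$ along the slope $r$ on $T_0$ gives $T^2\times[0,1]$. In this product, $m_i$ and $\sigma_i$ are parallel to the slopes $r$ and $\infty$, respectively, on the other boundary torus of $C$.
\item If $R_i=\Z$, filling $E(U)\setminus N(\kappa_i)$ along $\sigma_i$ gives a solid torus with meridian $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filling $T_0$ along $r$ turns $C$ into a solid torus with meridian $r$. As $\Delta(\beta_i,r)=1$, the curve $\kappa_i$ is isotopic to its core. So the complement of $N(\kappa_i)$ is a product. In it, $m_i$ is parallel to $r$, and the framing of $\kappa_i$ given by its level torus is parallel to $\beta_i$. Let $\sigma_i$ be the slope parallel to $\infty$. Since $r\neq\infty$, we have $\sigma_i\ne m_i$.

If $R_i=\Z$, then $\beta_i=\infty$. So $\sigma_i$ is the level framing, which does not depend on $r$. In this case $\kappa_i$ is also isotopic to the core of the solid torus $E(U)$, and the level framing is parallel to the slope $\infty$ on $T_0$. This gives (2).
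\end{proof}

Put $E_I=E(U)\setminus\bigcup_{i\in I}N(\kappa_i)$. Mark the slope $\infty$ on $T_0$ and the slope $\sigma_i$ on $T_i$. We write $\m$ for the collection of all the $m_i$, and $\m^i$ for this collection with $m_i$ omitted. When we fill a manifold that has only some of the $T_i$ in its boundary, these symbols refer to the tori that are present.

By Lemma \ref{model}, for $r\in R_i$ we have
\begin{equation}
\label{models}
E_I(\m)=E(U),\qquad E_I(r,\m^i)\cong E(U),
\end{equation}
and the second homeomorphism takes $\sigma_i$ to $\infty$ and $m_i$ to $r$.

\begin{definition}
\label{good}
A manifold $Z$ with an orientation-preserving identification $\partial Z=\partial E_I$ is \emph{good} if the following hold:
\begin{enumerate}
\item[(a)] the maps $H_1(\partial Z)\to H_1(Z)$ and $H_1(\partial E_I)\to H_1(E_I)$ have the same kernel;
\item[(b)] $Z(\infty,\m)\cong S^3$;
\item[(c)] $Z(r,\sigma_i,\m^i)\cong S^3$ for all $i\in I$ and $r\in R_i$.
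\end{enumerate}
\end{definition}

\begin{lemma}
\label{friends}
Suppose $Z$ is good. Then $Z(\m)$ is the exterior of a knot $K$ in $S^3$. For $i\in I$ and $r\in R_i$, the manifold $Z(r,\m^i)$ is the exterior of a knot $K_{i,r}$ in $S^3$, and
\[
S^3_r(K)\cong Z(r,\m)\cong S^3_r(K_{i,r}).
\]
\end{lemma}

\begin{proof}
By (b) and (c), these manifolds are knot exteriors, with meridians $\infty$ and $\sigma_i$ respectively. The manifold $Z(r,\m)$ is the filling of the first along $r$, and of the second along $m_i$. It remains to compute the two surgery coefficients.

On the oriented boundary of a knot exterior, the coefficient of a slope is determined by the meridian and the null-homologous slope. By (a), the null-homologous slopes of $Z(\m)$ and $Z(r,\m^i)$ are those of $E_I(\m)$ and $E_I(r,\m^i)$. Hence both coefficients equal $r$, by \eqref{models}.
\end{proof}

\section{Proof of the main theorem}

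Fix $S$ and $n\geq 2$. We may assume that $S$ is non-empty. Let $I=I'\sqcup I''$, where $I'$ contains $n$ indices with $R_i=\{r\}$ for each $r\in S$, and $I''$ consists of $n$ indices with $R_i=\Z$. Arrange the levels so that the curves indexed by $I'$ are closer to $T_0$ than those indexed by $I''$. We construct two good manifolds, one for each part of Theorem \ref{main}.

We begin with the hyperbolic case. Let $Z=X^\sharp$ be a replacement of $E_I$ adapted to the slopes $m_i$, $i\in I$, and the slopes $r\in S$ on $T_0$. Each filling in (b) and (c) of Definition \ref{good} uses a marked slope. So $Z$ is good, by \eqref{models} and Proposition \ref{engine}(1),(2). Let $K$ and $K_{i,r}$ be the knots given by Lemma \ref{friends}. Since $Z(\m)$ is a filling of $X$ along long slopes, $K$ is hyperbolic.

\begin{lemma}
\label{case_long}
Suppose $r\in S\cup\Z$ is long on $T_0$. Then $S^3_r(K)$ is hyperbolic, and the knots $K_{i,r}$ with $r\in R_i$ are hyperbolic and pairwise distinct.
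\end{lemma}

\begin{proof}
The manifold $S^3_r(K)\cong Z(r,\m)$ is a filling of $X$ along long slopes. The exterior of $K_{i,r}$ is the filling along the same slopes with $m_i$ omitted. All these manifolds are hyperbolic by Theorem \ref{thurston}. The numbers $\ell(m_i)$ are pairwise distinct, so Lemma \ref{cancel_geodesic} shows that the exteriors are pairwise non-homeomorphic.
\end{proof}

\begin{lemma}
\label{case_short}
Suppose $r\in\Z$ is not long on $T_0$. Then $K_{i,r}$ is distinct from $K$ for every $i\in I''$.
\end{lemma}

\begin{proof}
By Proposition \ref{engine}(4), the volume of $E(K)$ exceeds $V_X$. The exterior of $K_{i,r}$ is a filling of $X$ that uses a slope in $\mathcal{E}$. By Lemma \ref{volume}, it is either non-hyperbolic or has volume at most $V_X$.
\end{proof}

We turn to the satellite case. Choose a level torus $T$ of $C$ that separates the curves indexed by $I'$ from those indexed by $I''$. It cuts $E_I$ into two parts. The part $X_0'$ containing $T_0$ is a product $C'=T^2\times[0,1]$ with the curves indexed by $I'$ removed. The other part $X_0''$ is a copy of $E(U)$ with the curves indexed by $I''$ removed. Mark the slope $\infty$ on $T$ in both parts. From now on, a subscript $T$ indicates that a slope lies on $T$.

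Let $Z'$ be a replacement of $X_0'$ adapted to the slopes $m_i$, $i\in I'$, and the slopes $r\in S$ on $T_0$. Let $\Sigma$ be the finite set of integers that are not long on $T_0\subset\partial Z'$. Now let $Z''$ be a replacement of $X_0''$ adapted to the slopes $m_i$, $i\in I''$, and the slopes $r_T$, $r\in\Sigma$. We redefine $Z$ to be $Z'\cup_T Z''$.

\begin{lemma}
\label{satellite_good}
The manifold $Z=Z'\cup_TZ''$ is good.
\end{lemma}

\begin{proof}
Condition (a) follows from Proposition \ref{engine}(2) and the Mayer--Vietoris sequence. For the other conditions, we use Proposition \ref{engine}(1) repeatedly. First, it gives
\begin{equation}
\label{inner}
Z''(\infty_T,\m)\cong X_0''(\infty_T,\m)\cong S^3,
\end{equation}
and, for every integer $r$,
\begin{equation}
\label{outer}
Z'(r,\infty_T,\m)\cong C'(r,\infty_T)\cong S^3 .
\end{equation}

The manifold $Z'(\infty,\m)\cong C'(\infty)$ is a solid torus with meridian $\infty_T$. Hence (b) follows from \eqref{inner}.

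Let $i\in I'$ and $r\in R_i$. Then $Z'(r,\sigma_i,\m^i)\cong X_0'(r,\sigma_i,\m^i)$ is a solid torus with meridian $\infty_T$, by Lemma \ref{model}(1). Hence (c) follows from \eqref{inner} in this case.

Let $i\in I''$. Then $Z''(\sigma_i,\m^i)\cong X_0''(\sigma_i,\m^i)$ is a solid torus with meridian $\infty_T$, by Lemma \ref{model}(2). Hence (c) follows from \eqref{outer} in this case.
\end{proof}

Let $K$ and $K_{i,r}$ now be the knots that Lemma \ref{friends} associates to this $Z$. The exterior of $K$ is the union of the two hyperbolic manifolds $Z'(\m)$ and $Z''(\m)$, so $K$ is a satellite knot.

\begin{lemma}
\label{case_S}
For $r\in S$, the knots $K_{i,r}$ with $i\in I'$ and $R_i=\{r\}$ are pairwise distinct.
\end{lemma}

\begin{proof}
The exterior of $K_{i,r}$ is $P\cup_T F_i$, where $P=Z''(\m)$ and $F_i=Z'(r,\m^i)$. The manifold $P$ is hyperbolic, and it is a knot exterior by \eqref{inner}. The manifolds $F_i$ are hyperbolic and pairwise non-homeomorphic, by Theorem \ref{thurston} and Lemma \ref{cancel_geodesic}. Now apply Lemma \ref{cancel_jsj}.
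\end{proof}

\begin{lemma}
\label{case_Z}
For every $r\in\Z$, the knots $K_{i,r}$ with $i\in I''$ are pairwise distinct.
\end{lemma}

\begin{proof}
The exterior of $K_{i,r}$ is $P\cup_T F_i$, where now $P=Z'(r,\m)$ and $F_i=Z''(\m^i)$. As before, the $F_i$ are hyperbolic and pairwise non-homeomorphic. By \eqref{outer}, $P$ is the exterior of a knot in $S^3$. If this knot is non-trivial, Lemma \ref{cancel_jsj} finishes the proof.

Suppose instead that $P$ is a solid torus. Then $P$ is not hyperbolic, so $r\in\Sigma$. The meridian of $P$ is its null-homologous slope. By Proposition \ref{engine}(2), this is the null-homologous slope of $C'(r)$, namely $r_T$. Thus the exterior of $K_{i,r}$ is $Z''(r_T,\m^i)$. The slope $r_T$ is long by the choice of $Z''$, so these exteriors are pairwise non-homeomorphic by Lemma \ref{cancel_geodesic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
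In both constructions, Lemma \ref{friends} gives $S^3_r(K_{i,r})\cong S^3_r(K)$ whenever $r\in R_i$. Each $r\in S\cup\Z$ lies in at least $n$ of the sets $R_i$. Part (1) follows from Lemmas \ref{satellite_good}, \ref{case_S} and \ref{case_Z}.

For part (2), we use the first construction. Every slope in $S$ is long on $T_0$, and so are all but finitely many integers. For these slopes, Lemma \ref{case_long} gives $n\ge2$ distinct hyperbolic knots with the same hyperbolic surgery as $K$. In particular, these slopes are non-characterizing. The remaining integers are non-characterizing by Lemma \ref{case_short}.
\end{proof}

\end{document}
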